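# A short proof of the Bautista–Liu–Paquette theorems on regular Auslander–Reiten components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove, over an arbitrary field, the theorems of Bautista, Liu and Paquette on the shape and the number of regular Auslander–Reiten components of a strongly locally finite quiver. All four shapes follow from one local statement: at most one irreducible monomorphism ends at a regular vertex.

## Introduction

Let $k$ be a field and $Q$ a connected *strongly locally finite* quiver: each vertex meets finitely many arrows, and there are finitely many paths between any two vertices. Let $\Gamma^+$ be the Auslander–Reiten quiver of the category $\mathrm{rep}^+$ of finitely presented representations. Write $P_x$, $I_x$, $k_x$ for the projective, injective and simple representations at $x$, and $\tau=D\mathrm{Tr}$.

A component of $\Gamma^+$ is *regular* if it contains no $P_x$ and no $I_x$. A vertex $M$ is *pseudo-projective* if $\tau M$ is infinite dimensional.

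For a nonempty interval $J\subseteq\mathbb Z$, let $W(J)$ be the trivially valued translation quiver with vertices $[i,j]$ for $i\le j$ in $J$, arrows $[i,j]\to[i,j+1]\to[i+1,j+1]$, and translation $[i+1,j+1]\mapsto[i,j]$.

**Theorem A** ([BLP, 4.14]). *Let $Q$ be infinite and $\Gamma$ a regular component. Then $\Gamma\cong W(J)$ for some $J$. The vertex $[i,j]$ is infinite dimensional exactly when $j=\max J$, and pseudo-projective exactly when $i=\min J$. Thus:*

| infinite dimensional vertices | pseudo-projective vertices | shape of $\Gamma$ |
|---|---|---|
| no | no | $\mathbb Z\mathbb A_\infty$ |
| yes | no | $\mathbb N^-\mathbb A_\infty$; the right-most section is a left infinite path |
| no | yes | $\mathbb N\mathbb A_\infty$; the left-most section is a right infinite path |
| yes | yes | a finite wing |

**Theorem B** ([BLP, 6.4]). *There are only finitely many regular components if and only if $Q$ is of finite Dynkin type or of type $\mathbb A_\infty$, $\mathbb A_\infty^\infty$ or $\mathbb D_\infty$. In that case there are at most two.*

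### Previous work

For finite quivers, the shapes were found in [DR], [R] and [ABPRS]. Reiten and Van den Bergh [RV] obtained partial results for quivers without left infinite paths. Martínez-Villa and Ortiz-Morales [MO] studied infinite Dynkin quivers by tilting.

The only proofs of Theorems A and B in full generality that I know are those of [BLP]. Paquette's extensions to larger categories [P1, P2] build on them. In [BLP] the four shapes are treated separately. That proof uses Ringel's theorem on additive functions, Liu's theory of sections, a comparison with finitely copresented representations and, for wings, an auxiliary quiver. The proof of Theorem B there uses explicit classifications in the infinite Dynkin types, perpendicular categories, and a theorem of Kerner.

### What is new

The statements are not new. The simplifications are these.

1. Lemma 4 replaces the four arguments for Theorem A. It counts dimensions vertex by vertex, so infinite dimensional and pseudo-projective vertices need no separate treatment. The proof of Theorem A uses no structure theorem for finite quivers or translation quivers.
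2. The bound "two" in Theorem B comes from the two directions on a line. No list of indecomposables or irreducible maps is needed.
3. One explicit family of representations handles all non-Dynkin quivers over all fields.

No result of [BLP] is assumed, but several ideas are inherited. Lemmas 1 and 2 are versions of [BLP, 3.5, 3.6, 2.11, 2.14], with shorter proofs. The descent in Lemma 3 and the counting of middle terms go back to [R, ABPRS]; compare [BLP, 4.13]. The sequences in Section 4 are those of Butler and Ringel [BR]. The functor in Section 5 is the usual embedding of Kronecker modules.

### Results quoted

We use that representations of a quiver form a hereditary category [GR, 8.2]. We also use the following formal facts [AR, Ba] about abelian categories.

* An irreducible map is a proper monomorphism or a proper epimorphism.
* A short exact sequence whose ends have local endomorphism rings is almost split if its first map is left almost split. It is then determined by either end.
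* If $E\to Z$ is minimal right almost split, the irreducible maps from nonzero objects to $Z$ are its restrictions to nonzero direct summands. The dual also holds.
* In the Hom-finite case, put $\Delta_X=\operatorname{End}X/\operatorname{rad}$ and $\operatorname{Irr}=\operatorname{rad}/\operatorname{rad}^2$. Irreducible maps $X\to Y$ and $X'\to Y$ between indecomposables give an irreducible map $X\oplus X'\to Y$ if $X\not\cong X'$, or if $X=X'$ and they are $\Delta_X$-independent in $\operatorname{Irr}(X,Y)$. For an almost split sequence from $X$ to $Z$, the multiplicity of $Y$ in the middle term is the $\Delta_Y$-dimension of both $\operatorname{Irr}(X,Y)$ and $\operatorname{Irr}(Y,Z)$.

Theorem B also uses three classical facts about finite connected acyclic quivers. The last two are needed only when $Q$ itself is finite.

* **(G)** For a Dynkin quiver, dimension vectors give a bijection from indecomposables to positive roots. Each indecomposable is preprojective and has endomorphism ring $k$ (Gabriel's theorem; see [BGP]).
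* **(R)** Regular components are trivially valued, of shape $\mathbb Z\mathbb A_\infty$ or $\mathbb Z\mathbb A_\infty/\tau^r$. For Euclidean quivers only the latter occurs [DR, R, ABPRS].
* **(V)** If a nonzero vector $d\ge0$ satisfies $2d_y=\sum_{\text{edges }x-y}d_x$ for all $y$, then the quiver is Euclidean [HPR].

## 1. Almost split sequences

Let $\mathrm{rep}$ be the category of pointwise finite dimensional representations, and let $D=\operatorname{Hom}_k(-,k)$. By heredity, each $M\in\mathrm{rep}^+$ has a resolution $0\to P'\to P\to M\to0$ by finite sums of the $P_x$, and $\mathrm{rep}^+$ is closed under kernels, cokernels and extensions. It is Hom-finite. It contains the $k_x$, and hence all finite dimensional representations. The dual statements hold for the category $\mathrm{rep}^-$ of finitely copresented representations.

Only finitely many vertices lie on paths from one finite set to another. Hence:

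**(F)** *If $M\in\mathrm{rep}^+$ and $N\in\mathrm{rep}^-$, then $\operatorname{supp}M\cap\operatorname{supp}N$ is finite.*

We recall the classical construction of $\tau$. The Nakayama equivalence $\nu:P_x\mapsto I_x$ satisfies $\operatorname{Hom}(L,\nu P)=D\operatorname{Hom}(P,L)$. So for $L\in\mathrm{rep}$ there is an exact sequence
$$0\to D\operatorname{Ext}^1(M,L)\to\operatorname{Hom}(L,\nu P')\to\operatorname{Hom}(L,\nu P)\to D\operatorname{Hom}(M,L)\to0 .$$
Put $\tau M=\ker(\nu P'\to\nu P)$.

Suppose that $M$ has no projective summand. By heredity, $\operatorname{Hom}(M,P_x)=0$ for all $x$. Taking $L=P_x$ shows that $\nu P'\to\nu P$ is onto, so it is an injective coresolution of $\tau M$. Thus $\tau M\in\mathrm{rep}^-$, and there are natural isomorphisms
$$\operatorname{Hom}(L,\tau M)\cong D\operatorname{Ext}^1(M,L),\qquad \operatorname{Ext}^1(L,\tau M)\cong D\operatorname{Hom}(M,L).\tag{1}$$
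Moreover $\operatorname{Hom}(I_x,\tau M)=\ker(P'(x)\to P(x))=0$, and the dual construction $\tau^-$ recovers $M$ from this coresolution.

So $\tau$ and $\tau^-$ are inverse equivalences between the objects of $\mathrm{rep}^+$ with no summand $P_x$ and the objects of $\mathrm{rep}^-$ with no summand $I_x$. By (1) and $\operatorname{Ext}^2=0$, the functor $\tau$ preserves monomorphisms. Dually, $\tau^-$ preserves epimorphisms.

Let $Z\in\mathrm{rep}^+$ be indecomposable and not projective. Choose a nonzero functional $\theta$ on $\operatorname{End}\tau Z$ that vanishes on the radical. By (1) it defines a non-split sequence
$$0\to\tau Z\to E\to Z\to0.\tag{2}$$
The pushout along $g:\tau Z\to L$ corresponds to the functional $v\mapsto\theta(vg)$, which is zero unless $g$ is a split monomorphism. So (2) is almost split in $\mathrm{rep}$. By the equivalence above, every indecomposable of $\mathrm{rep}^-$ other than the $I_x$ starts such a sequence. For $Z=P_x$, the inclusion $\operatorname{rad}P_x\to P_x$ is minimal right almost split.

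**Lemma 1.** *(a) An irreducible map $f:B\to Z$ of $\mathrm{rep}^+$, with $Z$ indecomposable and $B\neq 0$, is irreducible in $\mathrm{rep}$.*

*(b) The almost split sequences of $\mathrm{rep}^+$ are the sequences (2) with $\tau Z$ finite dimensional.*

*Proof.* (a) The projective case is clear, because $\operatorname{rad}P_x\in\mathrm{rep}^+$. Otherwise lift $f$ to $s:B\to E$. We must show that $s$ splits.

The set $\Phi=\operatorname{supp}B\cap\operatorname{supp}\tau Z$ is finite. Let $\Sigma$ be the support of a finite sum of $P_x$'s, chosen to contain $\operatorname{supp}(B\oplus Z)$ and the sources of all arrows ending in $\Phi$. The spaces $E(x)$ with $x\in\Sigma$ form a subrepresentation $E'$ containing $s(B)$. By (F), $E'$ is an extension of $Z$ by a finite dimensional representation, so it lies in $\mathrm{rep}^+$. The map $E'\to Z$ does not split, so irreducibility gives $r:E'\to B$ with $rs=1$.

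Extend $r$ by zero outside $\Sigma$. An arrow $x\to y$ with $x\notin\Sigma$ sends $E(x)=(\tau Z)(x)$ into $(\tau Z)(y)$. Since $y\notin\Phi$, either this space or $B(y)$ is zero. So the extension is a morphism $E\to B$, and it splits $s$.

(b) If $\tau Z$ is finite dimensional, then (2) lies in $\mathrm{rep}^+$. Conversely, let $0\to X\to B\to Z\to0$ be almost split in $\mathrm{rep}^+$. By (a), $B\to Z$ is a restriction of $E\to Z$. So $X$ embeds in $\tau Z$ and is finite dimensional by (F). The sequence (2) starting at $X$ therefore lies in $\mathrm{rep}^+$, and by uniqueness it is the given one. ∎

We use Lemma 1 freely from now on.

## 2. The local structure

In Sections 2–4, $Q$ is infinite.

**Lemma 2.** *Let $0\ne M\in\mathrm{rep}^+$ have no projective summand.*

*(a) An arrow starting in $\operatorname{supp}M$, or ending in $\operatorname{supp}\tau M$, has both ends in $\operatorname{supp}M\cup\operatorname{supp}\tau M$.*

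*(b) $\operatorname{supp}M\ne\operatorname{supp}\tau M$.*

*(c) Vertices $X$ and $\tau^nX$ of $\Gamma^+$, with $n>0$, have different supports.*

*Proof.* (a) Suppose $x\to y$ leaves $\operatorname{supp}M$. Letting this arrow act by a nonzero functional on $M(x)$ gives a non-split extension of $M$ by $k_y$. By (1), $\operatorname{Hom}(k_y,\tau M)\ne0$. The other case is dual.

(b) A common support would be finite by (F). It would also be all of $Q$, by (a) and connectedness.

(c) Apply (b) to $X\oplus\tau X\oplus\dots\oplus\tau^{n-1}X$. ∎

Fix a regular component $\Gamma$. If $Z\in\Gamma$ and $\tau Z$ is finite dimensional, then $\tau Z\in\Gamma$. If $Z\in\Gamma$ is finite dimensional, then $\tau^-Z\in\Gamma$.

**Lemma 3.** *Let $Z\in\Gamma$, and write $E=B\oplus B'$ in (2), with $B\ne0$. Of the two maps $\tau Z\to B\to Z$, one is a proper monomorphism and the other a proper epimorphism. If $B\to Z$ is onto, then $B'\to Z$ is injective.*

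*Proof.* Both maps are irreducible. Suppose both are injective, so that there is a proper monomorphism $\tau Z\to Z$. Then $\tau Z$ is finite dimensional by (F), so it lies in $\Gamma$. Applying $\tau$ repeatedly gives an infinite chain $\tau Z\supsetneq\tau^2Z\supsetneq\cdots$, which is impossible.

If both are surjective, then $Z$ is finite dimensional by (F). Applying $\tau^-$ repeatedly gives an infinite chain of proper epimorphisms $Z\to\tau^-Z\to\cdots$, again impossible.

Finally, if $B\to Z$ is onto, then $\tau Z\to B$ is injective. This says that $\tau Z\cap B'=0$. ∎

**Lemma 4 (key lemma).** *Let $Z\in\Gamma$. There is no irreducible map $f:B_1\oplus B_2\to Z$ in $\mathrm{rep}^+$, with $B_1,B_2$ indecomposable, whose two components are both injective.*

*Proof.* Suppose there is. Then $B=B_1\oplus B_2$ is a summand of $E$. Let $g:\tau Z\to B$ be the corresponding map. By Lemma 3, both components $g_i:\tau Z\to B_i$ are onto.

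If $f$ is onto and $g$ is injective, then $\operatorname{supp}Z=\operatorname{supp}B=\operatorname{supp}\tau Z$. This contradicts Lemma 2(b).

So $f$ is injective and $g$ is a proper epimorphism. Then $\tau B$ embeds in $\tau Z$. Since $g_i$ is irreducible in $\mathrm{rep}$, the object $\tau Z$ is a summand of the middle term of the almost split sequence ending at $B_i\in\Gamma$. Adding over $i=1,2$ gives
$$2\,\underline{\dim}\,\tau Z\ \le\ \underline{\dim}\,\tau B+\underline{\dim}\,B\ \lneq\ 2\,\underline{\dim}\,\tau Z .$$
All entries of these vectors are finite, so this is a contradiction. ∎

## 3. Proof of Theorem A

Let $\mathcal F$ be the set of finite dimensional vertices of $\Gamma$. The map $t=\tau^-:\mathcal F\to\Gamma$ is injective, and its image consists of the vertices that are not pseudo-projective. Call an arrow *mono* or *epi* according to the type of its irreducible maps. The dimension vectors of its ends determine the type.

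**Step 1: meshes.** Let $X\in\mathcal F$, and decompose the middle term of $0\to X\to E\to tX\to0$ into indecomposables. By Lemma 4, at most one summand maps injectively to $tX$. Since $E\to tX$ is not injective, some summand $uX$ maps onto $tX$. Its complement maps injectively by Lemma 3, so it is zero or indecomposable by Lemma 4.

By Lemma 3 again, $X\to uX$ is the only mono arrow starting at $X$, and $uX$ occurs once in $E$. The resulting map $u:\mathcal F\to\Gamma$ is injective by Lemma 4.

**Step 2: arrows.** *The mono arrows are the $X\to uX$, and the epi arrows are the $uX\to tX$, with $X\in\mathcal F$. All are trivially valued.*

If $X\to Y$ is mono, then $X$ is a quotient of $\tau Y$ by Lemma 3. So $X\in\mathcal F$ by (F), and $Y=uX$. If $Y\to Z$ is epi, then $X=\tau Z$ embeds in $Y$ by Lemma 3. So again $X\in\mathcal F$ and $Y=uX$.

Let $Y=uX$ and $Z=tX$. Since $Y$ occurs once in $E$, both $\operatorname{Irr}(X,Y)$ and $\operatorname{Irr}(Y,Z)$ are one-dimensional over $\Delta_Y$. By Lemma 4, the first is also one-dimensional over $\Delta_X$. Finally $\Delta_X\cong\Delta_Z$. So all these spaces and division algebras have the same $k$-dimension, and the valuations are trivial.

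**Step 3: $u$ and $t$ commute.** *For $X\in\mathcal F$, we have $uX\in\mathcal F$ if and only if $tX\in\mathcal F$. In that case $tuX=utX$.*

Indeed, $uX$ maps onto $tX$ and is a summand of an extension of $tX$ by $X$. This gives the equivalence. In the mesh starting at $uX$, the epi arrow $uX\to tX$ is followed by a mono arrow $tX\to tuX$. Hence $tuX=utX$.

Call a vertex *quasi-simple* if no mono arrow ends at it, that is, if it is not in the image of $u$. Then $X\in\mathcal F$ is quasi-simple if and only if $tX$ is. For if $X=uY$, then $tX=utY$. Conversely, a mono arrow $Y\to tX$ is preceded by an epi arrow $X\to Y$, so $X$ is in the image of $u$ by Step 2.

**Step 4: coordinates.** The map $u$ is injective, is defined on finite dimensional vertices, and raises dimension. So every vertex is uniquely of the form $u^nS$ with $S$ quasi-simple.

The quasi-simples form a union of $\tau$-orbits, and none of these is periodic, by Lemma 2(c). Index such an orbit as $(S_i)_{i\in J}$, with $J$ an interval and $S_{i+1}=tS_i$. Step 3 and induction on $j-i$ show the following for $i\le j$ in $J$:

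* $M[i,j]:=u^{j-i}S_i$ is defined;
* it lies in $\mathcal F$ exactly when $j+1\in J$;
* in that case $uM[i,j]=M[i,j+1]$ and $tM[i,j]=M[i+1,j+1]$.

So every vertex is $M[i,j]$ for a unique orbit and unique $i\le j$. By Step 2, the arrows are exactly
$$M[i,j]\to M[i,j+1]\to M[i+1,j+1].$$
No arrow joins vertices arising from different orbits of quasi-simples. Since $\Gamma$ is connected, there is only one such orbit, and $\Gamma\cong W(J)$. The vertices outside $\mathcal F$ are those with $j=\max J$. The vertices outside $t\mathcal F$ are those with $i=\min J$. ∎

Additivity on meshes gives, by induction on $j-i$,
$$\underline{\dim}\,M[i,j]=\underline{\dim}\,S_i+\dots+\underline{\dim}\,S_j.\tag{3}$$

## 4. Theorem B for Dynkin quivers

A finite Dynkin quiver has no regular component, by (G). So let $Q$ be of type $\mathbb A_\infty$, $\mathbb A_\infty^\infty$ or $\mathbb D_\infty$. Let $T$ be $Q$ in type $\mathbb A_\infty^\infty$, and otherwise a cofinite ray of vertices of valency two. Draw $T$ horizontally.

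All but finitely many arrows act bijectively on $P_x$ and on $I_x$. This property passes to kernels, cokernels and extensions, so it holds for all terms of (2). If $L$ has this property, then restriction to any sufficiently large finite subtree preserves $\operatorname{End}L$. If $L$ is also indecomposable, (G) therefore gives:

* $\dim L(x)\le2$ for all $x$;
* if $\operatorname{supp}L\subseteq T$, then $L$ consists of copies of $k$ joined by identity maps along an interval, so $L$ is determined by its support.

Call a nonempty interval of $T$, other than $Q$, a *left block* if the arrows of $Q$ joining it to its complement point left and its interior arrows point right. Define *right blocks* symmetrically. No block is of both kinds. Two blocks of the same kind are equal or disjoint.

**Lemma 5.** *Let $S$ be a quasi-simple vertex of a regular component, with $S$ and $\tau S$ supported in $T$. Then their supports are adjacent blocks of the same kind.*

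*Proof.* The middle term $E$ of the almost split sequence ending at $S$ is indecomposable. Otherwise, by Lemma 3, some nonzero summand embeds in $S$ and is a quotient of $\tau S$. That summand is finite dimensional by (F), and so yields a mono arrow ending at $S$.

Hence $\operatorname{supp}S$ and $\operatorname{supp}\tau S$ are disjoint intervals joined by one arrow $\alpha:y\to z$, which acts bijectively on $E$. Since $\tau S$ is a subrepresentation, $y\in\operatorname{supp}S$ and $z\in\operatorname{supp}\tau S$. Say $\alpha$ points left.

Suppose an arrow inside $\operatorname{supp}S$ points left. Follow arrows backwards from it. As $S$ is finitely generated, we reach a source $v\ne y$ of $\operatorname{supp}S$. Then $\operatorname{Hom}(S,k_v)\ne0$, so $\operatorname{Ext}^1(k_v,\tau S)\ne0$ by (1). But no arrow goes from $v$ into $\operatorname{supp}\tau S$, a contradiction.

So the interior arrows point right. If $\operatorname{supp}S$ has a right end, the boundary arrow there points left, by Lemma 2(a). Thus $\operatorname{supp}S$ is a left block. Dually, so is $\operatorname{supp}\tau S$. ∎

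Let $\Gamma$ be a regular component with quasi-simples $(S_i)_{i\in J}$. If $J$ has a minimum $a$, adjoin the term $S_{a-1}=\tau S_a$. In either direction, the resulting sequence can end only at an infinite dimensional term.

*Type $\mathbb A_\infty^\infty$.* By Lemma 5, the supports of the terms are consecutive blocks of one kind. They can end only at an infinite block, so they are all the blocks of that kind. Thus the kind determines $\Gamma$, and there are at most two regular components.

*Types $\mathbb A_\infty$ and $\mathbb D_\infty$.* Here an infinite connected support is cofinite. By (F), the sequence cannot end in both directions, so $J$ is infinite. By (3), each vertex of $Q$ lies in the support of at most two $S_i$ with $i\in J$. So almost all $S_i$ are supported in $T$.

By Lemma 5, an infinite half of the orbit consists of consecutive blocks of one kind. These cover almost all of $Q$. Two components giving the same kind therefore share a block, and hence a vertex. Again there are at most two regular components. ∎

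## 5. Theorem B for the other quivers

Now $Q$ may be finite or infinite. We first note:

**(P)** *If $N\to M$ is an arrow of $\Gamma^+$ and $M$ is finite dimensional, then so is $N$.*

Indeed, $N$ is a summand of $\operatorname{rad}M$ or of an extension of $M$ by $\tau M$, and (F) applies.

**Lemma 6.** *A component containing some $P_x$ consists of vertices $\tau^{-n}P_y$. A component containing some $I_x$ consists of vertices $\tau^nI_y$. In particular, a vertex with self-extensions is regular.*

*Proof.* We show by induction on $n$ that the neighbours of $M=\tau^{-n}P_x$ have the same form. Its immediate predecessors are projective if $n=0$, and are neighbours of $\tau M$ otherwise.

Let $M\to N$ be an arrow with $N$ not projective. There is an irreducible map $\tau N\to M$ in $\mathrm{rep}$. The minimal right almost split map to $M$ in $\mathrm{rep}$ has its source in $\mathrm{rep}^+$, so $\tau N\in\mathrm{rep}^+$. Hence $\tau N$ is an immediate predecessor of $M$, and $N=\tau^-\tau N$ has the required form.

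The dual statement holds in the Auslander–Reiten quiver $\Gamma^-$ of $\mathrm{rep}^-$. A vertex $M=\tau^nI_x$ of $\Gamma^+$ is finite dimensional, and so are its neighbours in $\Gamma^+$. For predecessors this is (P). For successors it follows from (F), since the minimal left almost split map from $M$ has its target in $\mathrm{rep}^-$. By Lemma 1(a), these are also neighbours of $M$ in $\Gamma^-$, so they have the required form.

Finally, (1) gives $\operatorname{Ext}^1(M,M)\cong\operatorname{Ext}^1(\tau M,\tau M)$ for every non-projective vertex $M$. So none of the vertices above has self-extensions. ∎

Assume that $Q$ is not of finite or infinite Dynkin type. Then it contains a finite Euclidean subquiver $\Sigma$, not necessarily full. Let $\delta$ be its minimal positive radical vector. We extend representations of $\Sigma$ to $Q$ by zero.

**A family of regular vertices.** Choose a source or sink $e$ of $\Sigma$ with $\delta_e=1$: an extending leaf if $\Sigma$ is a tree, and any source otherwise. We treat a source. For a sink, make the construction on the opposite quiver and apply $D$.

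The restriction of $\delta$ to the Dynkin quiver $\Sigma\setminus e$ is a root. By (G), it is the dimension vector of some $H$ with $\operatorname{End}H=k$. The space $U=\bigoplus_{e\to y\text{ in }\Sigma}H(y)$ has dimension $2\delta_e=2$. Choose a basis $w_1,w_2$.

For a finite dimensional $k[\lambda]$-module $V$, let $G(V)$ be $H\otimes V$ on $\Sigma\setminus e$ and $V$ at $e$. Let the arrows starting at $e$ act by
$$V\to U\otimes V,\qquad v\mapsto w_1\otimes v+w_2\otimes\lambda v .$$
A morphism $G(V)\to G(V')$ is $1\otimes\varphi$ on $\Sigma\setminus e$ and some $\psi$ at $e$. Comparing coefficients of $w_1$ and $w_2$ gives $\psi=\varphi$ and $\varphi\lambda=\lambda\varphi$. So the exact functor $G$ is fully faithful.

For each of the infinitely many monic irreducible polynomials $p$, put $M_p=G(k[\lambda]/(p))$. These representations are pairwise non-isomorphic, with
$$\operatorname{End}M_p=k[\lambda]/(p),\qquad\underline{\dim}\,M_p=(\deg p)\,\delta .$$
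Each has the non-split self-extension $G(k[\lambda]/(p^2))$, so each is regular by Lemma 6. It remains to show that a regular component $\Gamma$ contains only finitely many of them.

**Counting.** By Theorem A, or by (R) if $Q$ is finite, $\Gamma$ is trivially valued. So $\dim_k\Delta_X$ is constant on $\Gamma$. The $M_p$ in $\Gamma$ therefore have the same $\deg p$, and hence the same dimension vector.

By (3), which holds equally for the components in (R), a vertex in the $n$-th $\tau$-orbit from the boundary has dimension at least $n$. So these $M_p$ lie in finitely many $\tau$-orbits. It now suffices to show that a $\tau$-orbit has only finitely many members with a given dimension vector.

* If $Q$ is infinite, this follows from Lemma 2(c).
* If $Q$ is Euclidean, the orbit is finite by (R).
* Otherwise, suppose $\underline{\dim}\,\tau^nM=\underline{\dim}\,M$ with $n>0$. Then $N=M\oplus\dots\oplus\tau^{n-1}M$ and $\tau N$ have the same dimension vector $d$. By (1), the Euler form $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ satisfies $\langle N,k_y\rangle+\langle k_y,\tau N\rangle=0$. This reads $2d_y=\sum_{\text{edges }x-y}d_x$ for all $y$, contradicting (V).

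So there are infinitely many regular components. Theorem B is proved. ∎

## 6. Complement: the remaining components

This section is not needed above. It completes the description of $\Gamma^+$, recovering [BLP, 4.6, 4.7].

**Proposition.** *Let $Q$ be infinite.*

*(a) The $P_x$ form the left-most section of one component, which is a full translation subquiver of $\mathbb NQ^{\rm op}$. If $Q$ has no right infinite path, it is all of $\mathbb NQ^{\rm op}$. Otherwise its orbits are finite, and their last members form a section.*

*(b) The dual statement describes the component of $\Gamma^-$ containing the $I_x$. Deleting its infinite dimensional vertices leaves exactly the preinjective components of $\Gamma^+$.*

*Proof.* (a) No orbit runs from a $P_x$ to an $I_y$. Otherwise the union of its supports would be finite and, by Lemma 2(a), closed under taking neighbours. So the orbit of $P_x$ ends only when it reaches an infinite dimensional vertex.

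An arrow $x\to y$ of $Q$ gives a path
$$P_y\to P_x\to\tau^-P_y\to\tau^-P_x\to\cdots$$
in $\Gamma^+$. Every arrow of the component arises in this way, with the correct multiplicity. To see this, replace $M\to N$ by $\tau N\to M$, as in Lemma 6, until the target is projective. Multiplicities are preserved because all the endomorphism rings are $k$.

If a term of this path is infinite dimensional, then the term after the first such is infinite dimensional too, by (P). The path ends there. So the orbits of $P_x$ and $P_y$ are either both infinite, or both finite with adjacent last members. Since $Q$ is connected, either all the orbits are infinite, or all are finite and their last members form a section.

If $Q$ has a right infinite path, some $P_x$ is infinite dimensional and the second case occurs. If not, König's lemma shows that every object of $\mathrm{rep}^+$ is finite dimensional, and the first case occurs.

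(b) Apply duality and Lemma 6. By Lemma 1(a) and its dual, finite dimensional vertices have the same arrows between them in $\Gamma^+$ and in $\Gamma^-$. ∎
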